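\documentclass[12pt]{amsart}

\usepackage{amsthm, amsmath, amssymb, url, hyperref}
\usepackage[margin=1.25in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}

\title[Space forms which are not double disk bundles]{Spherical and flat space forms which are not double disk bundles: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A closed manifold is a double disk bundle if some hypersurface cuts it into two disk bundles. DeVito showed that infinitely many positively curved $3$-manifolds, and infinitely many closed flat manifolds, have no such decomposition. We give a short proof of this theorem. Both obstructions come from one application of the Thom isomorphism in a covering space, and both families are given by explicit formulas. The flat examples occur in every even dimension from $8$ on.
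\end{abstract}

\maketitle

\section{Introduction}

A smooth closed manifold $M$ is called a \textit{double disk bundle} if it can be written as $M=D_-\cup D_+$, where $D_-$ and $D_+$ are total spaces of disk bundles over closed manifolds and meet exactly in their common boundary. For instance, $S^3$ is the union of two solid tori, and the Klein bottle is the union of two M\"obius bands. Interest in these decompositions is due in large part to a conjecture of Grove \cite{Gr}.

\begin{conjecture}[Double Soul Conjecture]
Every closed simply connected manifold of non-negative sectional curvature is a double disk bundle.
\end{conjecture}

Many classes of manifolds satisfy the conclusion; see \cite{DGK}. Counterexamples have recently been announced in \cite{GGQ,P1,P2}, among them the Lie groups $E_7$ and $E_8$. Without simple connectivity the failure was known earlier. Grove observed it for the Poincar\'e homology sphere, and DeVito \cite[Theorem 1.2]{De} proved the following theorem, of which we give a new proof.

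\begin{theorem}[DeVito]\label{thm:main}
Infinitely many closed $3$-manifolds of positive sectional curvature fail to be double disk bundles. So do infinitely many closed flat manifolds, of arbitrarily large dimension.
\end{theorem}

Our $3$-manifolds are quotients of the round sphere by products of a binary polyhedral group and a cyclic group, as in \cite{De}. Our flat manifolds are quotients of tori by $(\Z/3)^2$, one in each even dimension $2n\geq 8$. The dimensions of the flat examples in \cite{De} were left undetermined.

The original proof treats the two families by different methods. In dimension three, it lists the possible disk bundles and gluing maps and computes the resulting fundamental groups. In the flat case, it constructs double covers, proves that the lifted pieces are connected, and runs an induction with the Gysin and Mayer--Vietoris sequences. It then obtains examples from an argument of Belegradek, which rests on the Auslander--Kuranishi realization theorem, and bounds their dimensions using representations of alternating groups.

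Here is the argument which replaces these steps. Lift a decomposition of $M$ to a covering space. In degrees where the cover is acyclic, the cohomology of each half is a shifted copy of the cohomology of the other. In degree zero this counts the components of the two halves, and the count alone settles the $3$-dimensional case. When the cover is contractible, a comparison of top degrees shows that both bundles have rank one. The count of components rules this out if $H^1(M;\Z/2)=0$, so it only remains to write down flat manifolds with this property.

The ingredients are not new. Comparing the two halves through the Thom isomorphism is a standard device, in the tradition of M\"unzner \cite{Mu} and Grove--Halperin \cite{GH}. The closest use of it that we know is in \cite[(1.2), (2.3), Remark 1.6]{GGQ}, where it is applied in the path space of a Lie group, and also serves to exclude bundles of rank one in simply connected manifolds. The obstructions we arrive at are DeVito's, and the idea of testing a decomposition of a flat manifold in its universal cover is his as well. Related restrictions on the fundamental group appear in \cite[Section 3]{Li}. Free actions of $(\Z/3)^2$ of the kind we use are known from the study of rigid complex manifolds \cite[Theorem 3.4]{BC}, \cite[Section 5.1]{BG}; see \cite{HS} for the general theory of flat manifolds with $b_1=0$. Our contribution is the short derivation of both obstructions from one lemma, and the observation that these elementary flat manifolds suffice. None of the results just cited is assumed in the proof.

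Section 2 fixes notation and recalls the Thom isomorphism. Section 3 contains the lemma and its two consequences. The two assertions of Theorem \ref{thm:main} are proved in Sections 4 and 5.

\section{Background and Notation}

Let $M=D_-\cup D_+$ be a connected double disk bundle. We write $B_\pm$ for the base of $D_\pm$ and $\ell_\pm\geq 0$ for the dimension of the boundary sphere of a fiber, so that the fibers are disks of dimension $\ell_\pm+1$. The bundles need not be linear, and the non-empty closed manifolds $B_\pm$ need not be connected.

Given a covering $N\to M$, we denote the preimage of $D_\pm$ by $N_\pm$. Thus $N=N_-\cup N_+$ and $N_-\cap N_+=\partial N_\pm$. Each $N_\pm$ is again a bundle of $(\ell_\pm+1)$-disks, now over a covering space of $B_\pm$. Indeed, the part of $D_\pm$ lying over a small ball in $B_\pm$ is a product of that ball with a disk. It is simply connected, so its preimage is a disjoint union of copies of it.

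All cohomology has coefficients in $\Z/2$ and is zero in negative degrees. We use the Thom isomorphism in the following form \cite[Corollary 4D.9 and Theorem 4D.10]{Hat}: if $X$ is the total space of a bundle of $r$-disks over a manifold without boundary, then
\begin{equation}\label{eq:thom}
H^{j}(X,\partial X)\cong H^{j-r}(X)\qquad\text{for all } j.
\end{equation}
No compactness or orientability is required.

\section{General structure results for double disk bundles}

Throughout this section, $M=D_-\cup D_+$ is a connected double disk bundle and $N\to M$ is a covering.

\begin{lemma}\label{lem:shift}
Suppose $k\geq 0$ and $\widetilde H^k(N)=H^{k+1}(N)=0$. Then
\[
\widetilde H^k(N_-)\cong H^{k-\ell_+}(N_+)\qquad\text{and}\qquad \widetilde H^k(N_+)\cong H^{k-\ell_-}(N_-).
\]
\end{lemma}

\begin{proof}
The exact sequence of the pair $(N,N_-)$, excision (using a collar of the common boundary), and \eqref{eq:thom} give, in this order,
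\[
\widetilde H^k(N_-)\cong H^{k+1}(N,N_-)\cong H^{k+1}(N_+,\partial N_+)\cong H^{k-\ell_+}(N_+).
\]
The second isomorphism of the lemma follows by exchanging the signs.
\end{proof}

We apply the lemma first in the lowest degree.

\begin{proposition}\label{prop:bottom}
Suppose $N$ is compact and connected, and $H^1(N)=0$. Then, after exchanging the signs if necessary, $\ell_->0$ and $N_-$ has at most two components.
\end{proposition}

\begin{proof}
Let $c_\pm$ be the number of components of $N_\pm$, which is finite by compactness. Taking dimensions in Lemma \ref{lem:shift} with $k=0$, we find
\[
c_\mp=\begin{cases} 1+c_\pm & \text{if } \ell_\pm=0,\\ 1 & \text{if } \ell_\pm>0.\end{cases}
\]
If $\ell_-=\ell_+=0$, then $c_->c_+>c_-$, which is absurd. So we may assume $\ell_->0$. Then $c_+=1$, and hence $c_-\leq 1+c_+=2$.
\end{proof}

Next we apply it in the highest degree. This recovers \cite[Proposition 3.6]{De}.

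\begin{proposition}\label{prop:top}
Suppose $N$ is contractible. Then $\ell_-=\ell_+=0$.
\end{proposition}

\begin{proof}
Since $N_\pm$ is a non-empty manifold of finite dimension, there is a largest integer $d_\pm\geq 0$ with $H^{d_\pm}(N_\pm)\neq 0$. Lemma \ref{lem:shift} with $k=d_++\ell_+$ shows that $d_-\geq d_++\ell_+$. Likewise $d_+\geq d_-+\ell_-$. Adding these inequalities gives $\ell_-+\ell_+\leq 0$.
\end{proof}

\section{$3$-dimensional examples}

Identify $S^3$ with the group of unit quaternions. The binary polyhedral groups $T^\ast$, $O^\ast$, $I^\ast$ are the preimages, under the double cover $S^3\to SO(3)$, of the rotation groups $A_4$, $S_4$, $A_5$ of the regular solids. Let $C_m\subseteq S^3$ be the group of complex $m$th roots of unity. In this section we prove the first half of Theorem \ref{thm:main}, in the following form.

\begin{theorem}\label{thm:three}
Let $P\in\{T^\ast,O^\ast,I^\ast\}$ and let $m\geq 1$ be prime to $|P|$. Then $\Gamma=P\times C_m$ acts freely and isometrically on the round $S^3$ by $(q,\zeta)\cdot x=qx\zeta^{-1}$, and $S^3/\Gamma$ is not a double disk bundle.
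\end{theorem}

These quotients have constant curvature $1$. For fixed $P$, the infinitely many choices of $m$ give fundamental groups of different orders, and hence different manifolds. The obstruction is as follows.

\begin{proposition}\label{prop:cyclic}
Suppose a finite group $\Gamma$ acts smoothly and freely on $S^3$, and $S^3/\Gamma$ is a double disk bundle. Then $\Gamma$ has a cyclic subgroup of index at most two.
\end{proposition}

\begin{proof}
Apply Proposition \ref{prop:bottom} with $N=S^3$. The group $\Gamma$ permutes the one or two components of $N_-$, so the stabilizer $\Gamma_0$ of a component $X$ has index at most two. Now $X/\Gamma_0$ is a component of $D_-$, and $\Gamma_0$ is a quotient of $\pi_1(X/\Gamma_0)$. Since $\dim B_-=2-\ell_-\leq 1$, this component is a disk bundle over a point or a circle. Its fundamental group is therefore cyclic, and so is $\Gamma_0$.
\end{proof}

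\begin{proof}[Proof of Theorem \ref{thm:three}]
Multiplication by a unit quaternion on either side is an isometry. If $qx\zeta^{-1}=x$, then $q$ and $\zeta$ are conjugate, so they have the same order. Their orders are coprime, so $q=\zeta=1$. Thus the action is free.

If $\Gamma$ had a cyclic subgroup of index at most two, then so would its quotient $A_4$, $S_4$, or $A_5$. But these groups have orders $12$, $24$, and $60$, and their elements have order at most $5$. Proposition \ref{prop:cyclic} finishes the proof.
\end{proof}

\begin{remark}
The last paragraph applies whenever $\Gamma$ surjects onto $A_4$, $S_4$, or $A_5$. By the classification of spherical space forms \cite[Section 7.5]{Wo}, this is the case unless $S^3/\Gamma$ is $S^3$, a lens space, or a prism manifold. So the same argument covers every $3$-dimensional example of \cite[Theorem 4.1]{De}.
\end{remark}

\section{Flat examples}

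The second half of Theorem \ref{thm:main} is contained in the next statement.

\begin{theorem}\label{thm:flat}
For every $n\geq 4$ there is a closed flat manifold $M_n$ of dimension $2n$ which is not a double disk bundle.
\end{theorem}

We use the criterion of \cite[Proposition 5.2]{De}, which is now immediate.

\begin{proposition}\label{prop:flat}
A closed connected flat manifold $M$ with $H^1(M)=0$ is not a double disk bundle.
\end{proposition}

\begin{proof}
Suppose it is one. Proposition \ref{prop:bottom} with $N=M$ shows that one of $\ell_\pm$ is positive. Proposition \ref{prop:top}, with $N$ the Euclidean space covering $M$, shows that both are zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flat}]
Let $\omega=e^{2\pi i/3}$ and $\Lambda=\Z[\omega]$, and let $E$ be the flat torus $\C/\Lambda$. Let $t\in E$ be the class of $1/(1-\omega)$. This number has modulus $1/\sqrt3$, so it is not in $\Lambda$, and $t\neq 0$. Moreover $\omega t=t$, and so $3t=(1+\omega+\omega^2)t=0$. Hence $z\mapsto\omega z$ and $z\mapsto z+t$ are commuting isometries of $E$ of order three. We therefore obtain an isometric action of $G=(\Z/3)^2$ on $E^n$ by letting $(x,y)\in G$ act on the coordinates as
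\[
z_j\mapsto \omega^{y+jx}z_j+xt\quad (1\leq j<n),\qquad\qquad z_n\mapsto \omega^{x}z_n+yt.
\]

This action is free. If $x\neq 0$, then $y+jx=0$ in $\Z/3$ for some $j\in\{1,2,3\}$, and $z_j$ is translated by $xt\neq 0$. If $x=0$ and $y\neq 0$, then $z_n$ is translated by $yt\neq 0$. Thus $M_n=E^n/G$ is a closed connected flat manifold of dimension $2n$.

By Proposition \ref{prop:flat}, it suffices to show that $H^1(M_n)=\operatorname{Hom}(\pi_1(M_n),\Z/2)$ vanishes. The group $\pi_1(M_n)$ consists of the lifts to $\C^n$ of the elements of $G$. It contains the translation group $\Lambda^n$ as a normal subgroup with quotient $G$. Let $\varphi:\pi_1(M_n)\to\Z/2$ be a homomorphism, and let $v$ lie in the $j$th summand of $\Lambda^n$. One of $(0,1),(1,0)\in G$ has linear part $\omega$ in the $j$th coordinate. Conjugation by a lift of that element takes $v$ to $\omega v$, and $\omega v$ to $\omega^2v$. So $\varphi$ has the same value on all three, and
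\[
\varphi(v)=3\varphi(v)=\varphi(v+\omega v+\omega^2v)=\varphi(0)=0.
\]
It follows that $\varphi$ vanishes on $\Lambda^n$ and factors through $G$. Since $G$ has odd order, $\varphi=0$.
\end{proof}

\end{document}
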